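\documentclass[10pt,journal,compsoc]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathtt{I}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{prob}{Problem}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]

\begin{document}
\title{Matrix Completion with Deterministic Sampling:\\ A Short Proof of Local Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the missing entries of a matrix follow a fixed pattern, guarantees based on random sampling do not apply. For this setting, Liu, Liu, Yuan and Wang proved that an isomeric target with relative condition number above $1/2$ gives a local minimum of isomeric dictionary pursuit (IsoDP), however much the rank is overestimated. We derive their theorem from three short lemmas, using one explicit correction of the dictionary and one QR factorization. No operator on matrix space is inverted, and no case analysis is needed. The proof also gives a linear growth bound, places no restriction on the dictionary, and covers the classical bilinear program. Finally, we show that these local guarantees have no global counterpart. In particular, the companion claim that a relative condition number above $0.75$ ensures recovery by nuclear norm minimization is false in general, although it holds up to rank three.
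\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ata} often go missing for structural reasons: a tracked point leaves the field of view, or a measurement belongs to the future. The classical theory of \emph{matrix completion}~\cite{CR} draws the observed locations at random, so such data call for conditions on the actual pattern.

\begin{prob}[Local Recovery]\label{pb}
Let $L_0\in\R^{m\times n}$ be observed on a fixed set $\Omega$ of locations. Among the pairs $(A,X)$ whose product fits the observations, one seeks a pair of small norm. When does a factorization of $L_0$ beat all of its neighbors?
\end{prob}

Several deterministic theories are available. Kir\'aly et al.~\cite{KTT} and Pimentel-Alarc\'on et al.~\cite{PBN} studied the completability of generic matrices. Shapiro et al.~\cite{SXZ} obtained local uniqueness among matrices of a given rank from a condition on the tangent space. For arbitrary targets, Liu et al.~\cite{LLY} introduced the \emph{isomeric condition}, and Liu, Liu, Yuan and Wang~\cite{LLYW} added \emph{relative well-conditionedness}. Both notions were later applied to forecasting~\cite{LZ}. The main result of~\cite{LLYW} answers Problem~\ref{pb} for the usual bilinear program when the rank is known (Theorem 4.4 there), and for IsoDP when it is not (Theorem 4.5 there). The IsoDP objective is a factored form of the Schatten-$2/3$ quasi-norm~\cite{SLC,XLZ}. Giampouras et al.~\cite{GVRH} compared the local minima of related factored and unfactored problems, which is a different question from whether the target is one of them.

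The only earlier proof of the IsoDP theorem that we know is the one in~\cite{LLYW}. It draws on most of a sequence of thirteen lemmas. It inverts two compressed sampling operators, substitutes the resulting equations into each other, and then treats two cases by different methods.

In this paper we organize the argument around a single number $t$, the nuclear norm of the part of $A$ outside the column space of $L_0$:
\begin{itemize}
\item[$\bullet$] Near the exact solution, the completion error is at most a small multiple of $t$. Hence $A$ can be made exact on the row space of $L_0$ by a correction of nuclear norm at most $t/4$.
\item[$\bullet$] A dictionary that is exact on the row space pays in full for its outside part. This follows from a QR factorization.
\end{itemize}
Together these facts put the objective at least $t/2$ above its value at the exact solution, which proves the theorem. The complete argument occupies Sections~\ref{sec:basic}--\ref{sec:mainproof} and uses only textbook linear algebra.

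The paper~\cite{LLYW} also states a global guarantee for nuclear norm minimization (Theorem 4.2 there). That statement cannot be reproved, because it is false. We give a counterexample and a valid replacement, neither of which is needed for the main proof.

\section{Summary of Main Notations}\label{sec:notation}
The target $L_0\neq0$ has rank $r$ and skinny SVD $U\Sigma V^T$, with singular values $\sigma_1\geq\cdots\geq\sigma_r>0$. If $H$ has orthonormal columns, then $H_\perp$ completes it to an orthogonal matrix. Empty blocks have norm zero. We write $\Omega^j=\{i:(i,j)\in\Omega\}$ and $\Omega^T=\{(j,i):(i,j)\in\Omega\}$. For an index set $\omega$, the symbols $[M]_{\omega,:}$ and $y_\omega$ denote the corresponding rows of a matrix and entries of a vector. The pseudo-inverse of $M$ is $M^+$.

The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We use the standard inequalities $\|M\|_F\leq\|M\|_*$, $\tr M\leq\|M\|_*$ and $\|MM'\|_*\leq\|M\|_F\|M'\|_F$, as well as
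\begin{equation}\label{eq:pinch}
\left\|\begin{bmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{bmatrix}\right\|_*\geq\|M_{11}\|_*+\|M_{22}\|_*.
\end{equation}
To see~\eqref{eq:pinch}, negate the second block row and the second block column, which preserves the norm, and average the result with the original matrix.

\section{Identifiability Conditions}
The definitions in this section are those of~\cite{LLY,LLYW}. Every row and column is assumed to contain an observed location.

\subsection{Isomeric Condition}
\begin{defn}
A matrix $M\in\R^{m\times n}$ is \emph{$\Omega$-isomeric} if $\rank[M]_{\Omega^j,:}=\rank M$ for all $j$. It is \emph{$\Omega/\Omega^T$-isomeric} if, in addition, $M^T$ is $\Omega^T$-isomeric.
\end{defn}
As observed in~\cite{LLYW}, this condition is necessary for identifiability. If the rank drops on $\Omega^j$, then some nonzero vector in the column space vanishes on $\Omega^j$. Any multiple of it can be added to column $j$ without changing the observations or raising the rank.

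\subsection{Relative Well-Conditionedness}
\begin{defn}
For a nonzero $\Omega/\Omega^T$-isomeric matrix $M$, let
\begin{equation*}
\gamma_\Omega(M)=\min_j\|M([M]_{\Omega^j,:})^+\|^{-2}.
\end{equation*}
Its \emph{relative condition number} is $\gamma_{\Omega,\Omega^T}(M)=\min(\gamma_\Omega(M),\gamma_{\Omega^T}(M^T))$.
\end{defn}
We abbreviate $\gamma=\gamma_{\Omega,\Omega^T}(L_0)$, which lies in $(0,1]$. When $\gamma>1/2$, we put $\kappa=\sqrt{2\gamma-1}$.

\section{Theories and Methods}
A pair $(A,X)\in\R^{m\times p}\times\R^{p\times n}$ is \emph{feasible} if $AX$ agrees with $L_0$ on $\Omega$. Throughout, $p\geq r$, and $Q\in\R^{p\times r}$ is any matrix with $Q^TQ=\Id$. We call a feasible pair a \emph{critical point} of a program if each factor is optimal when the other is held fixed. This is the sense in which the term is established in~\cite{LLYW}.

\subsection{Nonconvex Matrix Completion}
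The classical bilinear program minimizes
\begin{equation*}
G(A,X)=\tfrac12\|A\|_F^2+\tfrac12\|X\|_F^2
\end{equation*}
over the feasible pairs. The following theorem contains~\cite[Theorem 4.4]{LLYW}.

\begin{theo}\label{thm:bilinear}
Let $L_0$ be $\Omega/\Omega^T$-isomeric, and set $A_0=U\Sigma^{1/2}Q^T$ and $X_0=Q\Sigma^{1/2}V^T$.
\begin{itemize}
\item[1.] The pair $(A_0,X_0)$ is a critical point for $G$.
\item[2.] Suppose that $\gamma>1/2$ and $p=r$, and let $\varepsilon=\kappa\sigma_r^{1/2}/(5\sqrt r)$. Then every feasible pair with $\|X-X_0\|\leq\varepsilon$ satisfies $AX=L_0$ and $G(A,X)\geq G(A_0,X_0)$.
\end{itemize}
\end{theo}

\subsection{Isomeric Dictionary Pursuit}
IsoDP minimizes
\begin{equation*}
F(A,X)=\|A\|_*+\tfrac12\|X\|_F^2
\end{equation*}
over the same pairs. Our main object is the next theorem, which contains~\cite[Theorem 4.5]{LLYW} and allows every $p\geq r$.

\begin{theo}\label{thm:isodp}
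Let $L_0$ be $\Omega/\Omega^T$-isomeric, and set $A_0=U\Sigma^{2/3}Q^T$ and $X_0=Q\Sigma^{1/3}V^T$.
\begin{itemize}
\item[1.] The pair $(A_0,X_0)$ is a critical point for $F$.
\item[2.] Suppose that $\gamma>1/2$, and let $\varepsilon=\kappa\sigma_r^{1/3}/(5\sqrt r)$. Then every feasible pair with $\|X-X_0\|\leq\varepsilon$ satisfies
\begin{equation}\label{eq:growth}
F(A,X)\geq F(A_0,X_0)+\frac{\kappa}{2\varepsilon}\|AX-L_0\|_F.
\end{equation}
\end{itemize}
\end{theo}

Thus, in part 2 of both theorems, $(A_0,X_0)$ is a local minimum, and a nearby feasible pair can tie with it only by reproducing $L_0$ exactly. This is the strictness asserted in~\cite{LLYW}. The bound~\eqref{eq:growth} and the absence of any assumption on $A-A_0$ go beyond that statement.

An example from~\cite{LLYW} marks the limits of both theorems. Observe the diagonal of
\begin{equation*}
L(\tau)=\begin{bmatrix}1&\tau\\1/\tau&1\end{bmatrix},\qquad\tau>1.
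\end{equation*}
This rank-one matrix is isomeric, with $\gamma=1/(1+\tau^2)$ and singular value $\tau+1/\tau$. For $p=1$, the exact solutions for $L(\tau)$ trace a smooth feasible curve, along which the objective has positive derivative. So the threshold $1/2$ cannot be lowered, and part 1 cannot be strengthened to joint first-order stationarity.

\subsection{Convex Matrix Completion}
Now consider the program
\begin{equation}\label{eq:convex}
\min_L\|L\|_*\quad\text{s.t.}\quad[L]_{ij}=[L_0]_{ij},\ \forall(i,j)\in\Omega.
\end{equation}
According to~\cite[Theorem 4.2]{LLYW}, isomerism and $\gamma>0.75$ make $L_0$ its unique minimizer. The argument given there bounds the norm of an operator with respect to $\|\cdot\|_F$, and then applies that bound to $\|\cdot\|_*$. The same step occurs in the proof of the IsoDP theorem in~\cite{LLYW}, and our proof of Theorem~\ref{thm:isodp} avoids it. For the convex program, no threshold below $1$ can repair the claim.

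Let $\phi_q(M)$ be the sum of the $q$th powers of the nonzero singular values of $M$, so that $\phi_0$ is the rank and $\phi_1$ is the nuclear norm.

\begin{theo}\label{thm:counter}
For every $\eta\in(0,1)$, there are square matrices $L_0\neq0$ and $L_1$ that agree on a set $\Omega$, such that $L_0$ is $\Omega/\Omega^T$-isomeric, $\gamma\geq1-\eta$, and
\begin{equation*}
\phi_q(L_1)\leq\eta\,\phi_q(L_0)\quad\text{for all }q\in[0,1].
\end{equation*}
\end{theo}

For such a target, $L_0$ minimizes neither the rank nor the nuclear norm. Factoring $L_1$ as in Theorems~\ref{thm:bilinear} and~\ref{thm:isodp} gives feasible pairs with $G=\phi_1(L_1)$ and $F=\frac32\phi_{2/3}(L_1)$, so the local minima in those theorems need not be global. A convex guarantee does hold once the threshold depends on the rank.

\begin{theo}\label{thm:convex}
If $L_0$ is $\Omega/\Omega^T$-isomeric and $\gamma>r/(r+1)$, then $L_0$ is the unique minimizer of~\eqref{eq:convex}. In particular, $\gamma>0.75$ suffices when $r\leq3$.
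\end{theo}

\section{Mathematical Proofs}
\subsection{Basic Lemmas}\label{sec:basic}
The sampling conditions enter only through the first lemma. It is a null-space version of~\cite[Lemmas 5.9 and 5.11]{LLYW}.

\begin{lemm}\label{lem:sampling}
Let $L_0$ be $\Omega/\Omega^T$-isomeric, and let $\Delta$ vanish on $\Omega$. Then
\begin{gather}
\max(\|U^T\Delta\|_F^2,\|\Delta V\|_F^2)\leq(1-\gamma)\|\Delta\|_F^2,\label{eq:oneside}\\
\|U_\perp^T\Delta V_\perp\|_F^2\geq(2\gamma-1)\|\Delta\|_F^2+\|U^T\Delta V\|_F^2.\label{eq:corner}
\end{gather}
\end{lemm}
\begin{proof}
Fix $j$, and put $\omega=\Omega^j$ and $C=[L_0]_{\omega,:}$. By isomerism, $C$ and $L_0$ have the same row space, so $L_0=L_0C^+C$. Every $y$ in the column space of $L_0$ therefore satisfies $y=L_0C^+y_\omega$, and hence $\|y_\omega\|_2^2\geq\gamma\|y\|_2^2$. Let $d$ be column $j$ of $\Delta$, and take $y=UU^Td$. Since $d_\omega=0$,
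\begin{equation*}
\|y\|_2^2=\langle y,d\rangle\leq\sqrt{1-\gamma}\,\|y\|_2\|d\|_2.
\end{equation*}
Thus $\|U^Td\|_2^2\leq(1-\gamma)\|d\|_2^2$. Summing over $j$, and repeating the argument for the transposes, gives~\eqref{eq:oneside}. Then~\eqref{eq:corner} follows, because its left side equals
\begin{equation*}
\|\Delta\|_F^2-\|U^T\Delta\|_F^2-\|\Delta V\|_F^2+\|U^T\Delta V\|_F^2.\qedhere
\end{equation*}
\end{proof}

Put $f_0=\frac32\sum_i\sigma_i^{2/3}$, which is the value $F(A_0,X_0)$ in Theorem~\ref{thm:isodp}. Without its last term, the next inequality is the known variational bound for the Schatten-$2/3$ quasi-norm~\cite{SLC,XLZ}, and the final AM--GM step is the one in~\cite[Lemma 5.5]{LLYW}. Triangularization proves the bound and supplies the extra term at the same time.

\begin{lemm}\label{lem:qr}
If $B\in\R^{m\times p}$ and $Z\in\R^{p\times r}$ satisfy $BZ=U\Sigma$, then
\begin{equation*}
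\|B\|_*+\tfrac12\|Z\|_F^2\geq f_0+\|U_\perp^TB\|_*.
\end{equation*}
\end{lemm}
\begin{proof}
The matrix $Z$ has rank $r$. Write $Z=HR$, where $H^TH=\Id$ and $R$ is upper triangular with diagonal entries $\rho_i>0$. Then $BH=U\Sigma R^{-1}$, so
\begin{equation*}
[U,U_\perp]^TB\,[H,H_\perp]=\begin{bmatrix}\Sigma R^{-1}&U^TBH_\perp\\0&U_\perp^TBH_\perp\end{bmatrix}.
\end{equation*}
The upper left block has trace $\sum_i\sigma_i/\rho_i$. Because of the zero block, the lower right block has nuclear norm $\|U_\perp^TB\|_*$. By~\eqref{eq:pinch} and $\|Z\|_F^2=\|R\|_F^2\geq\sum_i\rho_i^2$,
\begin{equation*}
\|B\|_*+\tfrac12\|Z\|_F^2\geq\sum_i\Big(\frac{\sigma_i}{\rho_i}+\frac{\rho_i^2}{2}\Big)+\|U_\perp^TB\|_*.
\end{equation*}
Each summand is at least $\frac32\sigma_i^{2/3}$, by AM--GM applied to $\sigma_i/\rho_i$, $\sigma_i/\rho_i$ and $\rho_i^2$.
\end{proof}

\subsection{Critical Lemma}
The proof in~\cite{LLYW} compares $A$ with the matrix $U\Sigma(XV)^+$. The matrix $B$ below agrees with it on the range of $XV$, but agrees with $A$ on the orthogonal complement. Keeping that part of $A$ is what removes the case analysis.

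\begin{lemm}\label{lem:repair}
Let $L_0$ be $\Omega/\Omega^T$-isomeric with $\gamma>1/2$. Let $X_0=Q\Sigma^aV^T$ with $a>0$, and put $s=\sigma_r^a$ and $\varepsilon=\kappa s/(5\sqrt r)$. For a feasible pair with $\|X-X_0\|\leq\varepsilon$, write
\begin{equation*}
\Delta=AX-L_0,\qquad t=\|U_\perp^TA\|_*.
\end{equation*}
Then $\kappa\|\Delta\|_F\leq\varepsilon t$, and there is a matrix $B$ with
\begin{equation*}
BXV=U\Sigma\quad\text{and}\quad\|A-B\|_*\leq t/4.
\end{equation*}
\end{lemm}
\begin{proof}
Since $X_0V_\perp=0$, we have $\|XV_\perp\|\leq\varepsilon$. By~\eqref{eq:corner},
\begin{equation*}
\kappa\|\Delta\|_F\leq\|U_\perp^T\Delta V_\perp\|_F=\|(U_\perp^TA)(XV_\perp)\|_F\leq\varepsilon t.
\end{equation*}
The matrix $XV$ is within $\varepsilon\leq s/5$ of $Q\Sigma^a$, so its $r$ singular values are at least $4s/5$. Hence $(XV)^+XV=\Id$ and $\|(XV)^+\|_F\leq5\sqrt r/(4s)=\kappa/(4\varepsilon)$. Set
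\begin{equation*}
B=A-\Delta V(XV)^+.
\end{equation*}
Then $BXV=(AX-\Delta)V=U\Sigma$, and
\begin{equation*}
\|A-B\|_*\leq\|\Delta\|_F\,\|(XV)^+\|_F\leq t/4.\qedhere
\end{equation*}
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:bilinear} and~\ref{thm:isodp}}\label{sec:mainproof}
\begin{proof}[Proof of part 1 of both theorems]
Every exact factorization $AX=L_0$ satisfies
\begin{equation}\label{eq:exact}
G(A,X)\geq\|L_0\|_*\quad\text{and}\quad F(A,X)\geq f_0.
\end{equation}
The first bound follows from $\|AX\|_*\leq\|A\|_F\|X\|_F$, and the second is Lemma~\ref{lem:qr} with $B=A$ and $Z=XV$. Each is attained by the corresponding pair $(A_0,X_0)$.

Now let $(A,X)$ be feasible, and put $\Delta=AX-L_0$. If $A=A_0$, then $\Delta=UU^T\Delta$. If $X=X_0$, then $\Delta=\Delta VV^T$. In either case~\eqref{eq:oneside} and $\gamma>0$ force $\Delta=0$, so~\eqref{eq:exact} applies.
\end{proof}

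\begin{proof}[Proof of part 2 of Theorem~\ref{thm:isodp}]
Take $\Delta$, $t$ and $B$ from Lemma~\ref{lem:repair} with $a=1/3$. Using the triangle inequality, Lemma~\ref{lem:qr} with $Z=XV$, and the triangle inequality again, we obtain
\begin{align*}
F(A,X)&\geq\|B\|_*+\tfrac12\|XV\|_F^2-t/4\\
&\geq f_0+\|U_\perp^TB\|_*-t/4\\
&\geq f_0+t/2\;\geq\;f_0+\frac{\kappa}{2\varepsilon}\|\Delta\|_F.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:bilinear}]
Apply Lemma~\ref{lem:repair} with $a=1/2$. Since $p=r$, the matrix $XV$ is invertible, so $U_\perp^TB=U_\perp^TU\Sigma(XV)^{-1}=0$. Hence $t=\|U_\perp^T(A-B)\|_*\leq t/4$. It follows that $t=0$ and $\Delta=0$, and~\eqref{eq:exact} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
We use the familiar device of a typical subspace of a tensor power, as in~\cite{Sch}. The subspace will carry almost all of the nuclear norm of a sparse matrix, while being almost orthogonal to every vector supported where a row or column of that matrix is nonzero.

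\begin{proof}
Let $S$ be the $4\times4$ cyclic shift, and put $K=\Id+S$ and $P_\pm=(\Id\pm S^2)/2$. The $P_\pm$ are complementary orthogonal projections of rank two that commute with $K$. The range of $P_+$ is spanned by the orthogonal vectors $(1,1,1,1)^T$ and $(1,-1,1,-1)^T$, which $K$ multiplies by $2$ and $0$. On the range of $P_-$ we have $S^T=-S$, so $K^TK=2\Id$ there. Consequently,
\begin{equation*}
a_q:=\phi_q(KP_+)=2^q,\qquad b_q:=\phi_q(KP_-)=2^{1+q/2}.
\end{equation*}
For $q\in[0,1]$, the ratio $\pi_q=b_q/(a_q+b_q)$ is at least $2-\sqrt2>0.58$.

For a word $w\in\{+,-\}^N$, let $P_w=P_{w_1}\otimes\cdots\otimes P_{w_N}$. Let $\Pi$ be the sum of the $P_w$ over all words with at least $0.55N$ minus signs. This is an orthogonal projection that commutes with $\Delta=K^{\otimes N}$. Define
\begin{equation*}
L_0=\Pi\Delta,\qquad L_1=L_0-\Delta=-(\Id-\Pi)\Delta,
\end{equation*}
and let $\Omega$ be the set of zero entries of $\Delta$. Then $L_0\neq0$, and $L_1$ agrees with $L_0$ on $\Omega$. Write $\beta(x)$ for the probability that a binomial variable with parameters $N$ and $x$ is at least $0.55N$. By Chebyshev's inequality, as $N\to\infty$ we have $\beta(1/2)\to0$, while $\beta(\pi_q)\to1$ uniformly in $q\in[0,1]$.

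The matrices $P_w\Delta$ act on mutually orthogonal invariant subspaces, and $\phi_q$ is multiplicative under Kronecker products. Therefore
\begin{align*}
\phi_q(L_0)&=(a_q+b_q)^N\beta(\pi_q),\\
\phi_q(L_1)&=(a_q+b_q)^N(1-\beta(\pi_q)).
\end{align*}
For large $N$, the second is at most $\eta$ times the first.

It remains to check the sampling conditions. Each row and column of $K$ is supported on two cyclically adjacent indices. The coordinate projection $E$ onto such a pair satisfies $ES^2E=0$, and so $EP_\pm E=E/2$. Fix a column of $\Delta$, let $\omega$ be its set of observed positions, and let $D$ be the coordinate projection onto the other positions. Then $D$ is a Kronecker product of $N$ projections of the form $E$. Thus $DP_wD=2^{-N}D$ for every $w$, which gives
\begin{equation*}
\|D\Pi\|^2=\|D\Pi D\|=\beta(1/2)\leq\eta
\end{equation*}
for large $N$. Every $y$ in the column space of $L_0$ has $y=\Pi y$, and hence
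\begin{equation*}
\|y_\omega\|_2^2\geq(1-\eta)\|y\|_2^2.
\end{equation*}
In particular, $C=[L_0]_{\omega,:}$ has the same rank as $L_0$. For any vector $z$, the vector $y=L_0C^+z$ has $y_\omega=CC^+z$, whose norm is at most $\|z\|_2$. So $\|L_0C^+\|^{-2}\geq1-\eta$. The row space of $L_0=\Delta\Pi$ also lies in the range of $\Pi$, so the same argument applies to the rows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
\begin{proof}
We follow the usual null-space argument for the nuclear norm (cf.~\cite{CR,RFP}). Let $\Delta\neq0$ vanish on $\Omega$, and put $x=\|U^T\Delta V\|_F$ and $y=\|U_\perp^T\Delta V_\perp\|_F$. Lemma~\ref{lem:sampling} gives $x^2\leq(1-\gamma)\|\Delta\|_F^2$ and
\begin{align*}
y^2-rx^2&\geq(2\gamma-1)\|\Delta\|_F^2-(r-1)x^2\\
&\geq((r+1)\gamma-r)\|\Delta\|_F^2>0.
\end{align*}
By~\eqref{eq:pinch} and $\|U^T\Delta V\|_*\leq\sqrt r\,x$,
\begin{align*}
\|L_0+\Delta\|_*&\geq\|\Sigma+U^T\Delta V\|_*+\|U_\perp^T\Delta V_\perp\|_*\\
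&\geq\|L_0\|_*-\sqrt r\,x+y>\|L_0\|_*.\qedhere
\end{align*}
\end{proof}

\section{Conclusion}
The local recovery theorems of~\cite{LLYW} follow from a sampling inequality, a QR factorization and an explicit correction of the dictionary. Their second parts use the sampling pattern only through the bound $\kappa\|\Delta\|_F\leq\|U_\perp^T\Delta V_\perp\|_F$, so they hold for any linear measurements whose null space satisfies this bound with some $\kappa\in(0,1]$. Global recovery is different: a condition on $\gamma$ alone must tend to $\gamma=1$ as the rank grows. The threshold $r/(r+1)$ is sufficient, and we have not determined the best one.

\end{document}
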